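\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\bF{{\mathbb F}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Trace}{Trace}

\title{A short proof of the diameter bound for unbalanced distance-biregular graphs with girth deficiency two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Argenti and Siciliano proved, with computer assistance, that an unbalanced distance-biregular graph of diameter $d$ and girth $2d-2$ has $d$ even, and either $4\le d\le 26$ or $d\in\{48,50\}$. We give a short proof by hand, which also excludes $d=16,18,48,50$. A trace computation shows that the zeros of a combination of two Chebyshev polynomials are, after rescaling, at most quadratic over $\bQ$. The bound then follows by working at the prime $2$ alone.
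\end{abstract}

{\it Keywords: Distance-biregular graph, Moore geometry, Chebyshev polynomial, $2$-adic valuation}

{\it Math. Subj. Class.: 05C50, 05E30}

\section{Introduction}\label{sec_1}

In what follows, $\Gamma$ is a finite connected simple graph with edge set $E$ and diameter $d$. The {\em eccentricity} of a vertex is its largest distance from another vertex. A bipartite graph $\Gamma$ is {\em distance-biregular} if, for vertices $y,z$ at distance $i$, the numbers of neighbours of $z$ at distance $i-1$ and $i+1$ from $y$ depend only on $i$ and on the partition class of $y$; see \cite{gst}. In particular, the degree and the eccentricity are constant on each class. Following \cite{as}, we call $\Gamma$ {\em unbalanced} if the two eccentricities differ, and we say that it has {\em girth deficiency two} if its girth is $2d-2$.

Bipartite distance-regular graphs with girth deficiency two were studied by Cioab\u{a}, Koolen and Nozaki \cite{ckn}. For unbalanced distance-biregular graphs, Argenti and Siciliano \cite{as} showed that $d$ is even, and that $4\le d\le26$ or $d\in\{48,50\}$. They construct an association scheme on the edges, determine its irreducible representations, and find the multiplicities by computer algebra. They then combine reductions modulo the six primes up to $13$, with a further computer check.

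These graphs also belong to an older subject: they are incidence graphs of {\em Moore geometries}, the generalization of Moore graphs due to Bose and Dowling \cite{bd}. The work of Fuglister \cite{fug1,fug2}, Damerell and Georgiacodis \cite{dg} and Damerell \cite{dam2} on these geometries gives a sharper bound than either \cite{as} or the present paper; see Section~\ref{sec_5}. We use none of these results. Our aim is a brief and self-contained proof of the following statement, which contains the main theorem of \cite{as}.

\begin{maintheorem*}
If a distance-biregular graph of diameter $d$ and girth $2d-2$ has vertices of two different eccentricities, then
\[
d\in\{4,6,8,10,12,14,20,22,24,26\}.
\]
\end{maintheorem*}

The paper is organized in this way. In Section~\ref{sec_2} we count walks on one partition class and obtain a symmetric matrix $M$ and a polynomial $P_r$, where $d=2r+2$. In Section~\ref{sec_3} one trace gives the multiplicities of the eigenvalues of $M$, and hence a quadratic equation for each zero of $P_r$. Section~\ref{sec_4} contains the $2$-adic argument, and Section~\ref{sec_5} describes the connection with Moore geometries.

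The overall plan is classical. The rationality of multiplicities was exploited by Bannai and Ito \cite{bi} and by Damerell \cite{dam1} for Moore graphs. Its combination with reduction modulo primes and with Newton polygons goes back, as we recall it, to Damerell and Georgiacodis \cite{dg} and to Fuglister \cite{fug3}. Theorem~\ref{th_mult}, Corollary~\ref{cor_quad} and a form of Lemma~\ref{lem_odd} appear in \cite{as}, and we prove them afresh. The step that makes one prime enough is Lemma~\ref{lem_even}. Reduction modulo $2$ controls only the odd part of a certain integer $n=2^\nu s$. If $\nu$ is large, however, about $2^\nu$ zeros of $P_r$ lie $2$-adically close to one point. This makes a derivative highly divisible by $2$, whereas its value is $\pm n/2$.

\section{Preliminaries and first results}\label{sec_2}

From now on, $\Gamma$ satisfies the hypotheses of the Main Theorem. Let $A$ be the class of vertices of eccentricity $d$, and let $B$ be the other class. Write $k+1$ and $l+1$ for the degrees on $A$ and on $B$, and put
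\[
q=kl .
\]
A walk is {\em non-backtracking} if no step reverses the preceding one.

\begin{lemma}\label{lem_walk}
We have $q>1$ and $d=2r+2$ with $r\ge1$. Any two vertices of $B$, equal or not, are joined by exactly one non-backtracking walk of length at most $2r$.
\end{lemma}
\begin{proof}
Two vertices at distance $d$ both lie in $A$, so $d$ is even. The girth $2d-2$ is at least $4$, so $r\ge1$. A cycle meets both classes, whence $k,l\ge1$. If $k=l=1$, then $\Gamma$ is a cycle and all eccentricities agree; thus $q>1$.

The distance between two vertices of $B$ is even and less than $d$, so it is at most $2r$. Two distinct non-backtracking walks with the same ends cannot lie in a forest. If both had length at most $2r$, their union would contain a cycle of length at most $4r$, but the girth is $4r+2$.
\end{proof}

Define the monic Chebyshev polynomials $U_i\in\bZ[X]$ by $U_{-1}=0$, $U_0=1$ and $U_{i+1}=XU_i-U_{i-1}$. For $j\ge0$ and a non-zero element $w$ of any field, induction gives
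\begin{equation}\label{eq_cheb}
(w-w^{-1})\,U_{j-1}(w+w^{-1})=w^j-w^{-j}.
\end{equation}
Set
\[
a=\sqrt{k/l},\qquad P_{-1}=-a,\qquad P_i=U_i+aU_{i-1}\quad(i\ge0).
\]
Then $P_0=1$, $P_1=X+a$, and
\begin{equation}\label{eq_rec}
XP_i=P_{i+1}+P_{i-1}\qquad(i\ge0).
\end{equation}

Let $N_i$ be the matrix indexed by $B$ whose entries count non-backtracking walks of length $2i$. Let $I=N_0$ be the identity matrix and $J$ the all-ones matrix. We put
\[
M=q^{-1/2}\bigl(N_1-(k-1)I\bigr),\qquad b=q^{1/2}+q^{-1/2}.
\]
The matrix $N_1$ is symmetric, with zero diagonal and row sums $k(l+1)$. Hence $M$ is real symmetric and $MJ=bJ$.

\begin{proposition}\label{prop_matrix}
We have $P_r(M)=q^{-r/2}J$, and $\Trace P_i(M)=q^{-i/2}|B|$ for $0\le i\le r$.
\end{proposition}
\begin{proof}
Let $i\ge1$, and follow a non-backtracking walk of length $2i$ by one of length $2$. According as zero, one or two steps cancel, we are left with a non-backtracking walk of length $2i+2$, $2i$ or $2i-2$. Each such walk arises in $1$, $k-1$ or $kl$ ways respectively, except that the last number is $k(l+1)$ when $i=1$. Thus, with $\delta$ the Kronecker symbol,
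\[
N_iN_1=N_{i+1}+(k-1)N_i+(q+k\delta_{i1})N_{i-1}.
\]
Summing these identities, we find that $S_i=N_0+\dots+N_i$ satisfies
\[
\sqrt q\,S_iM=S_{i+1}+qS_{i-1}\qquad(i\ge1).
\]
Since $S_0=I$ and $S_1=\sqrt q\,(M+aI)$, it follows from \eqref{eq_rec} that $S_i=q^{i/2}P_i(M)$. By Lemma~\ref{lem_walk}, $S_r=J$, and $S_i$ has ones on the diagonal for $i\le r$.
\end{proof}

\section{The multiplicities of the eigenvalues of $M$}\label{sec_3}

In this section we show that the zeros of $P_r$, multiplied by $\sqrt q$, are at most quadratic over $\bQ$. We do not need to know that they are real, simple, or eigenvalues of $M$.

\begin{theorem}\label{th_mult}
Let $x$ be a zero of $P_r$, and put $t=x\sqrt q$ and $m=\dim\ker(M-xI)$. Then
\begin{equation}\label{eq_mult}
m\,(q+1-t)\bigl((2r+1)(t+k+l)+l-k\bigr)=|E|\,(4q-t^2).
\end{equation}
\end{theorem}
\begin{proof}
Put $f_i=P_i(x)$, so that $f_{-1}=-a$, $f_0=1$ and $f_r=0$. Let
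\[
K(X)=\sum_{i=0}^{r-1}f_iP_i(X),\qquad \sigma=K(x)=\sum_{i=0}^{r-1}f_i^2 .
\]
By \eqref{eq_rec},
\[
(X-x)f_iP_i=(f_iP_{i+1}-f_{i+1}P_i)-(f_{i-1}P_i-f_iP_{i-1}).
\]
Summation gives the Christoffel--Darboux identity $(X-x)K=f_{r-1}P_r$. As $(bI-M)J=0$, the matrix $Y=(bI-M)K(M)$ satisfies $(M-xI)Y=0$. Therefore $Y$ vanishes on every eigenspace of $M$ with eigenvalue different from $x$, and
\[
\Trace Y=m(b-x)\sigma .
\]
On the other hand, for $1\le i\le r-1$, Proposition~\ref{prop_matrix} and \eqref{eq_rec} give
\[
\Trace\bigl((bI-M)P_i(M)\bigr)=q^{-i/2}|B|\,(b-q^{-1/2}-q^{1/2})=0 .
\]
So only the term $i=0$ contributes, and $\Trace Y=\Trace(bI-M)=k(l+1)|B|/\sqrt q$. Since $|E|=(l+1)|B|$, we obtain
\begin{equation}\label{eq_trace}
m\,(q+1-t)\,\sigma=k|E| .
\end{equation}

It remains to evaluate $\sigma$. By \eqref{eq_rec}, the number $\Delta=f_i^2-f_{i+1}f_{i-1}$ does not depend on $i\ge0$. Taking $i=r-1$ and $i=0$, we get
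\[
\Delta=f_{r-1}^2=1+ax+a^2=(t+k+l)/l .
\]
Squaring $xf_i=f_{i+1}+f_{i-1}$ gives
\[
(x^2-4)f_i^2=f_{i+1}^2-2f_i^2+f_{i-1}^2-2\Delta .
\]
The sum over $0\le i\le r-1$ telescopes to $(4-x^2)\sigma=(2r+1)\Delta+1-a^2$, that is,
\[
(4q-t^2)\,\sigma=k\bigl((2r+1)(t+k+l)+l-k\bigr).
\]
Now multiply \eqref{eq_trace} by $(4q-t^2)/k$.
\end{proof}

\begin{corollary}\label{cor_quad}
For every zero $x$ of $P_r$, the number $t=x\sqrt q$ has degree at most two over $\bQ$.
\end{corollary}
\begin{proof}
The difference of the two sides of \eqref{eq_mult} is a polynomial in $t$ of degree at most two with integer coefficients. It is not the zero polynomial, because its value at $q+1$ is $|E|(q-1)^2\ne0$.
\end{proof}

\section{The diameter of $\Gamma$}\label{sec_4}

We regard all algebraic numbers as elements of a fixed algebraic closure of $\bQ_2$. Let $v$ be its valuation, with $v(2)=1$, and let $\cO=\{y:v(y)\ge0\}$. A bar denotes reduction to the residue field of $\cO$, which is an algebraic closure of $\bF_2$.

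We need one standard fact \cite[Chapters II and III]{ser}. An extension of $\bQ_2$ of degree at most two has its valuations in $\frac12\bZ$ and its residue field inside $\bF_4$. Exactly one such extension has residue field $\bF_4$, namely the unramified quadratic one, and its valuations are integers.

Let $\varphi=2\cos(\pi/5)$. Since $\varphi^2=\varphi+1$, we have $\varphi\in\cO$ and $\bar\varphi\in\bF_4\setminus\bF_2$.

\begin{lemma}\label{lem_local}
Let $x\in\cO$ be a zero of $P_r$. Then $\bar x\in\bF_4$. Moreover, if $\bar x=\bar\xi$ with $\xi\in\{0,\varphi\}$, then $v(x-\xi)\ge\frac12$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor_quad}, both $t=x\sqrt q$ and $x^2=t^2/q$ have degree at most two over $\bQ_2$. Hence $\bar x^2\in\bF_4$, and so $\bar x\in\bF_4$.

If $\bar x=0$, then $v(x)=v(t)-\frac12v(q)$ is positive and lies in $\frac12\bZ\cup\{\infty\}$.

If $\bar x=\bar\varphi$, then $x^2$ and $\varphi^2$ have the same residue, which is outside $\bF_2$. So both lie in the unramified quadratic extension, and $v(x^2-\varphi^2)\ge1$. If $v(x-\varphi)$ were less than $\frac12$, then $x+\varphi=(x-\varphi)+2\varphi$ would have the same valuation, giving $v(x^2-\varphi^2)<1$.
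\end{proof}

We define an integer $n$ and a scalar multiple $R\in\cO[X]$ of $P_r$ as follows:
\[
\begin{array}{lll}
n=r+1,\quad & R=U_{n-1}+aU_{n-2}, & \text{if } v(a)>0;\\[2pt]
n=r, & R=U_{n-1}+a^{-1}U_n,\quad & \text{if } v(a)<0;\\[2pt]
n=2r+1,\quad & R=U_r+aU_{r-1}, & \text{if } v(a)=0.
\end{array}
\]
In the first two cases $\bar R=\bar U_{n-1}$. In the third, $a^2$ is a rational number of valuation $0$, so $\bar a=1$ and $\bar R=\bar U_r+\bar U_{r-1}$. In every case $\bar R\ne0$. Factor $R$ as
\begin{equation}\label{eq_factor}
R=\gamma\prod_{x\in\cO}(X-x)\prod_{x\notin\cO}(1-X/x),
\end{equation}
where $x$ runs over the zeros of $R$ with multiplicity. Each linear factor lies in $\cO[X]$ and has non-zero reduction, so $\gamma$ is a unit. Consequently the zeros of $\bar R$, with multiplicity, are the reductions of the zeros of $P_r$ that lie in $\cO$.

Write $n=2^\nu s$ with $s$ odd. The next two lemmas bound $s$ and $\nu$.

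\begin{lemma}\label{lem_odd}
We have $s\in\{1,3,5\}$.
\end{lemma}
\begin{proof}
Suppose that $s>1$. Choose $w$ of multiplicative order $s$ in the residue field, and put $u=w+w^{-1}\neq0$. By \eqref{eq_cheb}, $u\bar R(u)$ equals $w^n+w^{-n}$ if $v(a)\ne0$, and $w^{r+1}+w^{-r-1}+w^r+w^{-r}$ if $v(a)=0$. In either case it vanishes, since $w^n=1$. Thus $u$ is a zero of $\bar R$, and $u\in\bF_4$ by Lemma~\ref{lem_local}. Hence
\[
(w^3+1)(w^5+1)=w^4(u^4+u)=0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_even}
We have $\nu\le2$. If $s=5$, then $\nu\le1$.
\end{lemma}
\begin{proof}
We may assume that $n$ is even. Then $v(a)\ne0$, and $R=U_{n-1}+cG$ with $v(c)>0$ and $G\in\{U_{n-2},U_n\}$.

Let $\xi=2\cos\theta$, where either $\theta=\pi/2$, or $s=5$ and $\theta=\pi/5$. Thus $\xi\in\{0,\varphi\}$ and $\sin n\theta=0$. The identity $U_{j-1}(2\cos\theta)=\sin j\theta/\sin\theta$ and its derivative give
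\[
U_{n-1}(\xi)=0,\qquad G(\xi)=\pm1,\qquad U_{n-1}'(\xi)=\pm\frac{2n}{4-\xi^2}.
\]
Let $\mu$ be the multiplicity of $\bar\xi$ as a zero of $\bar R=\bar U_{n-1}$. By \eqref{eq_factor} and Lemma~\ref{lem_local}, we can write $R=H\prod_{i=1}^{\mu}(X-x_i)$ with $H\in\cO[X]$ and $v(\xi-x_i)\ge\frac12$ for all $i$. Therefore
\[
v(R(\xi))\ge\mu/2,\qquad v(R'(\xi))\ge(\mu-1)/2 .
\]
Now $c=\pm R(\xi)$ and $U_{n-1}'(\xi)=R'(\xi)-cG'(\xi)$, so
\begin{equation}\label{eq_key}
\frac{\mu-1}{2}\le v\bigl(U_{n-1}'(\xi)\bigr)=\nu+1-v(4-\xi^2).
\end{equation}

To find $\mu$, observe that in characteristic two \eqref{eq_cheb} gives
\[
X\bar U_{n-1}=(X\bar U_{s-1})^{2^\nu}.
\]
For $\xi=0$ we have $\mu\ge2^\nu-1$. Then \eqref{eq_key} yields $2^{\nu-1}\le\nu$, whence $\nu\le2$.

For $s=5$ and $\xi=\varphi$, the identity $\bar U_4=(X^2+X+1)^2$ shows that $\mu=2^{\nu+1}$. As $4-\varphi^2$ is a unit, \eqref{eq_key} yields $2^\nu-\frac12\le\nu+1$, whence $\nu\le1$.
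\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemmas~\ref{lem_odd} and~\ref{lem_even},
\[
n\in\{1,2,3,4,5,6,10,12\}.
\]
If $n=2r+1$, then $r\le2$. Otherwise $r\in\{n-1,n\}$. Hence $1\le r\le6$ or $9\le r\le12$, and $d=2r+2$ is one of the listed values.
\end{proof}

\section{The connection with Moore geometries}\label{sec_5}

Call the vertices of $B$ points and those of $A$ lines. The uniqueness statement in Lemma~\ref{lem_walk} then says that $\Gamma$ is the incidence graph of a Moore geometry of diameter $r$, with $k+1$ points on each line and $l+1$ lines through each point. The classification of these geometries \cite{fug1,dg,dam2,fug2} states that $r\ge3$ forces $k=l=1$; see \cite[Section 6.8]{bcn}. Since $kl>1$ here, it gives $d\in\{4,6\}$, which is the conjecture made in \cite[Section 7]{as}.

We quote this classification from memory, as the original papers were not available to us. It plays no part in Sections~\ref{sec_2}--\ref{sec_4}, and we do not claim to have reproved it.

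\end{document}
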